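\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cF}{\mathfrak F}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{A power bound for solubilizers in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solubilizer of an element $g$ of a profinite group $G$ is known to have positive Haar measure precisely when $g$ centralizes almost all the non-abelian chief factors of $G$. We prove that this measure is at most $\prod_N|N:C_N(g)|^{-c}$, where $N$ runs over these factors and $c>0$ is an absolute constant. For factors with large simple components the exponent can be taken to be $1/3-o(1)$, and $1/3$ is best possible. We also extend the power bound and the characterization from soluble groups to every larger proper class of finite groups closed under subgroups, quotients and extensions.
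\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group with normalized Haar measure $\mu$. The solubilizer $\mathcal S_G(g)$ of $g\in G$ consists of those $y\in G$ for which the closed subgroup $\langle g,y\rangle$ is prosoluble. Lucchini \cite{Luc} conjectured that $\mu(\mathcal S_G(g))>0$ if and only if $g$ centralizes almost all the non-abelian chief factors of $G$. His main theorem \cite[Theorem 4]{Luc} establishes this under a hypothesis on the composition factors of $G$. He verified the hypothesis for alternating groups, and Fulman, Garzoni and Guralnick \cite{FGG} then showed that it always holds. Together, the two papers give an absolute constant $\eta>0$ such that
\[\mu(\mathcal S_G(g))\le(1-\eta)^t\]
whenever $g$ acts non-trivially on $t$ non-abelian factors of a chief series of a finite quotient of $G$.

This estimate sees neither the size of the factors nor how $g$ acts on them. We will show that each factor $N$ contributes a fixed negative power of $|N:C_N(g)|$, and we will find the asymptotically best such power. Solubility can also be replaced by much weaker conditions. To state the results we need two definitions.

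\begin{defn}
A class $\cF$ of finite groups is admissible if it is closed under subgroups, quotients and extensions, contains the finite soluble groups, and is not the class of all finite groups. We denote by $\cF_G(g)$ the set of those $y\in G$ for which $\langle g,y\rangle$ is a pro-$\cF$ group.
\end{defn}

Examples are the soluble groups, the $p$-soluble groups, and the groups with no section $\alt(d)$, for a given $d\geq5$. The set $\cF_G(g)$ is closed, and its measure is the infimum of the corresponding proportions in the finite quotients of $G$ (see \cite{GLO}).

\begin{defn}
For a finite group $G$ and $g\in G$, let $\kappa_\cF(g)=\prod_N|N:C_N(g)|$, where $N$ runs over the factors of a chief series of $G$ that are not in $\cF$. For a profinite group, $\kappa_\cF(g)$ is the supremum of these numbers over the finite quotients.
\end{defn}

By the Jordan--H\"older theorem the choice of the series is irrelevant. Note that $\kappa_\cF(g)$ is finite exactly when $g$ centralizes almost all the chief factors outside $\cF$. Our main theorem is the following.

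\begin{thm}\label{main}
For every admissible class $\cF$ there exists $c>0$ such that
\[\mu(\cF_G(g))\le\kappa_\cF(g)^{-c}\]
for every profinite group $G$ and every $g\in G$. Moreover $\mu(\cF_G(g))>0$ if and only if $\kappa_\cF(g)<\infty$.
\end{thm}

Since $\kappa_\cF(gh)\le\kappa_\cF(g)\kappa_\cF(h)$, the elements with $\mu(\cF_G(g))>0$ form a subgroup. So Theorem \ref{main} answers Questions 1 and 3 of Garonzi, Lucchini and Otmen \cite{GLO} for all admissible classes. We deduce it from a more precise statement.

\begin{thm}\label{sharp}
Let $\cF$ be admissible. There are numbers $c(S)$, one for each finite simple group $S\notin\cF$, such that for every finite group $G$ and every $g\in G$
\begin{equation}\label{product}
\frac{|\cF_G(g)|}{|G|}\le\prod_N|N:C_N(g)|^{-c(S_N)},
\end{equation}
where $N$ runs over the factors of a chief series that are not in $\cF$ and $S_N$ is the composition factor of $N$. They satisfy:
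\begin{enumerate}
\item $\inf_S c(S)>0$;
\item $c(S)\ge 1/2-o(1)$ as $n\to\infty$, if $S$ is $\alt(n)$ or a classical group of dimension $n$ over any finite field;
\item $c(S)\ge1/3-o(1)$ as $|S|\to\infty$, if $\cF$ is the class of soluble groups.
\end{enumerate}
Neither $1/2$ nor $1/3$ can be replaced by a larger constant.
\end{thm}

Thus $\mu(\mathcal S_G(g))\le\kappa_\cF(g)^{-1/3+\epsilon}$, with $\cF$ the soluble groups, as soon as the non-abelian composition factors of $G$ are large in terms of $\epsilon$. We do not determine the best constant $c$ in Theorem \ref{main}. It is smaller than $1/3$: an involution of $\alt(5)$ has $15$ conjugates and a solubilizer of density $3/5$. We show at the end of the paper that $\kappa_\cF(g)$ cannot be replaced by $|G:C_G(g)|$, even when $G$ has trivial soluble radical.

Let $a,b\in\aut(S)$ with $a\ne1$. It is asked in \cite{FGG} whether the probability that $a$ and a random element of $Sb$ generate a soluble group tends to $0$ as $|S|\to\infty$. Lucchini \cite{Luc2} recently proved this for $S=\alt(n)$, with the bound $O(n^{-1/24})$. Proposition \ref{reduction} and Theorem \ref{sharp} give the bound $|S:C_S(a)|^{-1/3+o(1)}$ for all $S$. For $\alt(n)$ we obtain $O(1/n)$, which is the correct order.

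The passage through a chief series follows \cite{Luc}, and the averaging over a coset follows \cite[Section 3]{FGG}. The new point is to control arbitrarily many random conjugates at once, with a bound that is multiplicative in their class sizes. The proofs depend on the classification of the finite simple groups.

\section{Characteristically simple groups}

From now on $\cF$ is a fixed admissible class, on which the implied constants may depend. Some alternating group lies outside $\cF$, so the non-abelian simple groups in $\cF$ have bounded order or are of Lie type and bounded rank. We denote by $S$ a simple group outside $\cF$, identified with its group of inner automorphisms.

\begin{defn}
A test set is a subset of $\aut(S)$ that is either a coset of $S$ or an $S$-conjugacy class different from $\{1\}$. A configuration consists of a coset $Y_0$ of $S$ and test sets $Y_1,\dots,Y_k$, with $k\ge1$. Its weight is $w=|Y_1|\cdots|Y_k|$. We write $P$ for the probability that $\langle y_0,\dots,y_k\rangle\in\cF$, when the $y_j\in Y_j$ are independent and uniform. Finally, $c(S)$ is the largest real number such that $P\le w^{-c(S)}$ for all configurations.
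\end{defn}

All the $o(1)$ terms below are uniform in the configuration. The next result is a quantitative counterpart of \cite[Proposition 8]{Luc}.

\begin{prop}\label{reduction}
Let $N=S^n$ and $a,b\in\aut(N)$. If $y$ is uniform in $Nb$, then $\langle a,y\rangle\in\cF$ with probability at most $|N:C_N(a)|^{-c(S)}$.
\end{prop}

\begin{proof}
In $\aut(S)\wr\sym(n)$ write $a=(\alpha_1,\dots,\alpha_n)\sigma$ and $y=(\beta_1,\dots,\beta_n)\tau$. The permutation $\tau$ is fixed, and the $\beta_i$ are independent and uniform in prescribed cosets of $S$. Different orbits of $\langle\sigma,\tau\rangle$ give independent conditions, and $|N:C_N(a)|$ is a product over these orbits. So we may assume that $\langle\sigma,\tau\rangle$ is transitive.

Suppose that $\sigma$ has $m$ cycles. After conjugating $a$ and $b$ by an element of $\aut(S)^n$, we may assume that the $\alpha_i$ on the $j$-th cycle are trivial, except possibly for one distinguished entry $h_j$. Then
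\[|N:C_N(a)|=|S|^{n-m}\prod_{j=1}^m|h_j^S|.\]

Consider the connected graph on $\{1,\dots,n\}$ with edges $i\to i\sigma$ labelled $\alpha_i$ and edges $i\to i\tau$ labelled $\beta_i$. Choose a spanning tree made of all the undistinguished $\sigma$-edges and $m-1$ of the $\tau$-edges. The product of the labels along the tree path from $1$ to $i$ depends only on the $\sigma$-cycle containing $i$. Call it $p_j$ for the $j$-th cycle, with $p_1=1$. Revealing the labels from the root outwards, we see that $p_2,\dots,p_m$ are independent and uniform in prescribed cosets of $S$.

Let $A$ be the group of automorphisms induced on the first factor of $N$ by its normalizer in $\langle a,y\rangle$. By Schreier's lemma, $A$ is generated by the elements $p_jh_jp_j^{-1}$ and by one element $p_j\beta_ip_{j'}^{-1}$ for each of the $n-m+1$ remaining $\tau$-edges. Given the labels of the tree, the latter elements are independent and uniform in prescribed cosets of $S$.

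Now conjugate all the generators by an independent uniform element of $S$. They become independent uniform elements of $n-m+1$ cosets and of $m$ classes, of sizes $|h_j^S|$. Take one of the cosets as $Y_0$ and discard the trivial classes. Unless $a=1$, we get a configuration of weight $|N:C_N(a)|$. Since $\langle a,y\rangle\in\cF$ implies $A\in\cF$, the result follows.
\end{proof}

To deal with individual groups $S$ we use the following theorem of Burness, Guralnick and Harper, as stated in \cite{FGG} after Theorem 1.1: \emph{if $a,b\in\aut(S)$ and $a\ne1$, then $S\le\langle a,sb\rangle$ for some $s\in S$.} It is needed only in the next lemma. For the class of soluble groups, \cite[Corollary 1.2]{FGG} is enough.

\begin{lemma}\label{positive}
$c(S)>0$ for every simple group $S\notin\cF$.
\end{lemma}

\begin{proof}
Some pair in $Y_0\times Y_1$ generates a group outside $\cF$, so $P\le1-|S|^{-2}$. A test set generates a group containing $S$, hence it is contained in no $\cF$-subgroup. So $P\le u(1-1/|S|)^k$, where $u$ is the number of subgroups of $\aut(S)$. The two bounds give $P\le\theta^k$ for some $\theta<1$ depending only on $S$. Since $w\le|S|^k$, we are done.
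\end{proof}

\section{Alternating groups}

By a theorem of Gluck, Seress and Shalev \cite{GSS}, there is a constant $b$ such that every primitive permutation group in $\cF$ has a base of size at most $b$. If its degree is $r$, such a group has order at most $r^b$. Moreover each of its non-trivial elements moves at least $r/b$ points, since otherwise some conjugate of this element would fix the base pointwise. We also recall that $\sym(r)$ has $r^{O(\log r)}$ conjugacy classes of primitive subgroups \cite{PS}.

Call \emph{tower} an iterated wreath product of primitive $\cF$-groups, in its imprimitive action. Every transitive $\cF$-group of degree $l\geq2$ is contained in a tower. The degrees of the primitive groups involved form one of the at most $2^l$ ordered factorizations of $l$, and their sum is at most $l$. Hence there is a constant $\lambda\ge2$ such that, up to conjugacy, there are at most $\lambda^l$ towers of degree $l$, each of order at most $\lambda^l$. (Towers are used in the same way in \cite{Py}.) Put $\delta=\lambda^{-3b}$.

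\begin{lemma}\label{weights}
Let $u_1,\dots,u_k\in(0,1]$ and $\zeta=\sum_ju_j^2$. Give $(y_0,\dots,y_k)\in\sym(n)^{k+1}$ the mass $\prod_{j\ge1}(\delta u_j)^{|\supp y_j|}$. Then the total mass of the tuples generating an $\cF$-group is at most $n!\exp(2n\zeta)$.
\end{lemma}

\begin{proof}
Let $K=K_1\wr Q$ be a tower of degree $l$, where $Q$ is primitive of degree $r\ge2$ and $K_1$ is a tower or is trivial of degree $1$. Call $x\in K$ active if its image in $Q$ is non-trivial. An active element moves at least $\max(2,l/b)$ points. So, for $0<u\le1$,
\[A_K(u):=\sum_{x\text{ active}}(\delta u)^{|\supp x|}\le\lambda^lu^2\delta^{l/b}=u^2\lambda^{-2l}.\]
The same sum over all $x\in K$ is $W_K(u)=W_{K_1}(u)^r+A_K(u)$. By induction, $1\le W_K(u)\le(1+u^2)^{l-1}\le\exp(lu^2)$.

Let $m!f_m$ be the mass of the tuples in $\sym(m)^{k+1}$ that generate a transitive $\cF$-group $H$ and in which $y_1,\dots,y_k$ are not all trivial. For such a tuple let $M$ be the normal closure of $\{y_1,\dots,y_k\}$ in $H$. It has $t$ orbits, of a common size $l\ge2$, and $y_0$ permutes them cyclically. So, up to conjugacy, $H\le K\wr\langle\rho\rangle$, where $K$ is a tower of degree $l$, $\rho$ is a $t$-cycle, $y_0\in K^t\rho$ and $y_1,\dots,y_k\in K^t$. Some coordinate of some $y_j$ with $j\geq 1$ is active. Otherwise $M$ would lie in the normal subgroup $(K_1^r)^t$, whose orbits have size less than $l$.

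The pair $(K^t,K^t\rho)$ has at most $m!/(t|K|^t)$ conjugates, and each of them allows $|K|^t$ choices for $y_0$. Hence $K$ contributes to $f_m$ at most
\[\frac1t\sum_{j=1}^ktA_K(u_j)\prod_{i=1}^kW_K(u_i)^t\le\zeta\lambda^{-2l}\exp(m\zeta).\]
Summing over $K$ and $l\ge2$, we get $f_m\le\zeta\exp(m\zeta)$.

Let $n!Z_n$ be the mass in the statement. The transitive tuples of degree $m$ with $y_1=\dots=y_k=1$ have total mass $(m-1)!$. A permutation group is in $\cF$ if and only if its transitive constituents are, so the exponential formula gives
\[\sum_nZ_nx^n=\frac1{1-x}\exp\Big(\sum_mf_mx^m\Big).\]
Therefore $Z_n\le x^{-n}\exp(\sum_{m\le n}f_mx^m)$ for $0<x\le1$. Now take $x=\exp(-\zeta)$.
\end{proof}

\begin{prop}\label{alternating}
$c(\alt(n))\ge1/2-O(1/\log n)$.
\end{prop}

\begin{proof}
Let $n\ge7$ and take a configuration in $\sym(n)$. If $Y_j$ is a class, let $s_j$ be the number of points moved by its elements. If $Y_j$ is a coset, let $s_j=n$. A fixed-point-free element of $\sym(s)$ has at most $s/2$ cycles, so its centralizer has order at most $s^{s/2}$. It follows that in both cases
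\begin{equation}\label{classsize}
2|Y_j|\ge(n/3)^{s_j}s_j^{-s_j/2}\ge(\sqrt n/3)^{s_j}.
\end{equation}
Apply Lemma \ref{weights} with $u_j=\sqrt{s_j/n}$. Each tuple in $Y_0\times\dots\times Y_k$ has mass at least $\prod_j(\delta u_j)^{s_j}$. So, for a constant $C$,
\begin{equation}\label{altbound}
P\le2\prod_{j=1}^k\frac{\exp(2s_j)\,\delta^{-s_j}(n/s_j)^{s_j/2}}{|Y_j|}\le\prod_{j=1}^kC^{s_j}|Y_j|^{-1/2},
\end{equation}
where we used $(n/s_j)^{s_j}\le2\cdot3^{s_j}|Y_j|$. By \eqref{classsize}, $C^{s_j}=|Y_j|^{O(1/\log n)}$.
\end{proof}

For $k=1$, \eqref{classsize} and \eqref{altbound} give $P\le(C'n^{-1/2}s_1^{1/4})^{s_1}$ with $C'$ constant and $2\le s_1\le n$. This is the bound $O(1/n)$ announced in the introduction.

\section{Groups of Lie type}

In this section $S$ is of Lie type in characteristic $p$, with Weyl group $W$, and $\Lambda=\log|S|$. Let $m(T)$ be the least index of a proper subgroup of a simple group $T$. If $T$ has Lie rank $r$ and is defined over $\F_q$, then $\log m(T)\gg r\log q$ and $\log|T|\ll r^2\log q$ (see \cite[Chapter 5]{KL}). In particular $\log m(T)\gg\sqrt{\log|T|}$.

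We need two more results. An almost simple group $A$ has $O((\log|A|)^3)$ conjugacy classes of maximal subgroups \cite[Theorem 1.3]{GLT}. If $K\le\GL_n(\overline\F_p)$ is finite, $O_p(K)=1$ and $n\ge71$, then $K$ has a normal subgroup of index at most $(n+2)!$ which is the product of an abelian group and of components of Lie type in characteristic $p$ \cite{Co}. There are at most $n/2$ such components.

\begin{lemma}\label{cover}
If $|S|$ is large, there is a family $\mathcal M$ of at most $\exp(\Lambda^{9/10})$ $\cF$-subgroups of $\aut(S)$ such that every $\cF$-subgroup of $\aut(S)$ is $S$-conjugate to a subgroup of a member of $\mathcal M$.
\end{lemma}

\begin{proof}
For $K\le\aut(S)$, let $\nu(K)$ be the product of the orders of the composition factors of $K$ that are not in $\cF$. Suppose that $K$ has a chief factor $N=T_1\times\dots\times T_e$ with $T_i\cong T\notin\cF$. The group $K$ acts on the tuples $(L_1,\dots,L_e)$, where $L_i\le\aut(T_i)$ is a maximal subgroup of $L_iT_i$. Since $|\out(T)|=O(\Lambda)$, the group $\out(T)$ has $\exp(O((\log\Lambda)^2))$ subgroups. So the possible $L_i$ form at most $\rho=\exp(O((\log\Lambda)^2))$ classes under $T_i$, and $K$ has at most $\rho^e$ orbits on tuples. As $T_i$ does not normalize $L_i$, the stabilizer $K^*$ of a tuple satisfies
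\begin{equation}\label{drop}
\nu(K^*)\le\nu(K)/m(T)^e.
\end{equation}

Every $\cF$-subgroup $H$ of $K$ fixes a tuple. Indeed, choose one $T_i$ in each $H$-orbit. The group $A_i\le\aut(T_i)$ induced by $N_H(T_i)$ does not contain $T_i$. Take a maximal subgroup $L_i$ of $A_iT_i$ containing $A_i$, and transport it along the orbit by $H$.

We now build a tree with root $\aut(S)$. Call a chief factor $T^e\notin\cF$ \emph{large} if $T$ is of Lie type and $\log|T|\ge\Lambda^{1/3}$. At a vertex $K\notin\cF$ choose a chief factor $T^e\notin\cF$, a large one if possible. The children of $K$ are the stabilizers of a set of representatives for the orbits on tuples. The leaves are $\cF$-groups, and every $\cF$-subgroup of $\aut(S)$ is conjugate into a leaf.

We claim that the numbers $e$ met along any branch have sum $O(\Lambda^{5/6})$. A large factor has $\log m(T)\gg\Lambda^{1/6}$. So, by \eqref{drop}, the sum is $O(\Lambda^{5/6})$ until we reach the first vertex $K$ without large factors. The group $S$ has a faithful projective representation in characteristic $p$ of some degree $n$ with $71\le n=O(\Lambda^{1/2})$. Lift $K\cap S$ to a finite linear group and apply the theorem of \cite{Co} to its action on the direct sum of the composition factors of the module. Since $\out(S)$ is soluble, we get
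\[\log\nu(K)\le n\Lambda^{1/3}+\log(n+2)!=O(\Lambda^{5/6}).\]
By \eqref{drop} the rest of the branch contributes at most $\log_2\nu(K)$, and the claim follows.

So the tree has at most $\rho^{O(\Lambda^{5/6})}$ leaves. Passing from $\aut(S)$-conjugacy to $S$-conjugacy costs a factor $|\out(S)|$.
\end{proof}

For $H\le\aut(S)$ put $\pi(Y,H)=|Y\cap H|/|Y|$. The group $H$ has at most $|S:H\cap S|$ conjugates under $S$, and each of them contains $y_0$ with probability at most $|S:H\cap S|^{-1}$. Hence every configuration satisfies
\begin{equation}\label{union}
P\le\exp(\Lambda^{9/10})\max_{H\in\mathcal M}\prod_{j=1}^k\pi(Y_j,H).
\end{equation}

We estimate $\pi(Y,H)$ by reversing the computation used in \cite{LS1} to bound base sizes. For $K\le S$, let $\beta_e(K)$ be the expected order of $K^{g_1}\cap\dots\cap K^{g_e}$, where the $g_i\in S$ are independent and uniform. If $Y$ is an $S$-class, then
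\begin{equation}\label{moment}
\mathbb E\,|Y\cap H^{g_1}\cap\dots\cap H^{g_e}|=|Y|\,\pi(Y,H)^e.
\end{equation}
In particular $\beta_e(K)=\sum_C|C|\,\pi(C,K)^e$, where $C$ runs over the classes of $S$.

\begin{lemma}\label{beta}
\begin{enumerate}
\item $\pi(Y,H)\le(\beta_e(H\cap S)/|Y|)^{1/e}$ for every test set $Y$.
\item If $L\le K\le S$, then $\beta_e(K)\le|K:L|^e\beta_e(L)$.
\item If $U$ is a $p$-subgroup of $S$, then $\beta_2(U)\le|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, the left side of \eqref{moment} is at least the right side when $Y$ is a coset. The set $Y\cap\bigcap_iH^{g_i}$ lies in a single coset of $\bigcap_i(H\cap S)^{g_i}$, which proves (1). Part (2) holds because $\bigcap_iL^{g_i}$ has index at most $|K:L|^e$ in $\bigcap_iK^{g_i}$.

For (3), we may take $U=O_p(B)$ with $B$ a Borel subgroup. Each of the $|W|$ double cosets $BgB$ has size $|B||U:U\cap U^g|$, and $|U\cap U^g|$ is constant on it. Hence $\beta_2(U)=|W||B||U|/|S|\le|W|$, because the largest double coset has size $|B||U|$.
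\end{proof}

\begin{prop}\label{bounded}
For every $r$ there is an integer $e$ such that $c(S)\ge1/e-o(1)$ as $|S|\to\infty$ among the groups of Lie rank at most $r$. If $\cF$ is the class of soluble groups, we can take $e=3$.
\end{prop}

\begin{proof}
In this proof constants may depend on $r$. Every test set has size at least $m(S)$, which is at least a fixed positive power of $|S|$. By \eqref{union} and Lemma \ref{beta}(1), it suffices to prove that $\beta_e(K)\le|S|^{o(1)}$ for all $\cF$-subgroups $K$ of $S$.

Such a subgroup is proper. By the theorem of Liebeck and Saxl \cite{LSa}, a non-trivial element of $S$ has fixed point ratio $O(q^{-1/2})$ in every non-trivial transitive action, where $\F_q$ is the field of definition. Thus $\pi(C,K)=O(q^{-1/2})$ for each class $C\ne\{1\}$. Since $|S|\le q^{O(1)}$, we get $\beta_e(K)=O(1)$ for a suitable $e$.

Now let $K$ be soluble. Embed $S$ in $\GL_D(\overline\F_p)$ with $D$ bounded. By Mal'cev's theorem \cite[Theorem 3.6]{We}, $K$ has a triangularizable subgroup $L$ of bounded index. Let $U$ be the $p$-group of unipotent elements of $L$. The elements of a class $C$ of $S$ all have the same eigenvalues, so $C\cap L$ lies in at most $D!$ cosets of $U$. By \eqref{moment} and Lemma \ref{beta}(3),
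\[|C|\,\pi(C,L)^2\le(D!)^2\beta_2(U)=O(1).\]
Therefore
\[\beta_3(K)\ll\beta_3(L)=\sum_C|C|\,\pi(C,L)^3\ll\sum_C|C|^{-1/2}.\]
Liebeck and Shalev \cite{LS2} proved that, for a fixed Lie type with Coxeter number $h$ and a fixed $t>1/h$, the sum $\sum_C|C|^{-t}$ stays bounded as $q\to\infty$. As $h\ge2$, we have $\sum_C|C|^{-1/2}=O_\epsilon(|S|^\epsilon)$ for every $\epsilon>0$.
\end{proof}

\section{Classical groups of large dimension}

The bound \eqref{union} is useless for configurations of small weight, and these require a geometric argument. Let $S$ be classical, with natural module $V^+$ of large dimension $n$ over $\F$ (in the unitary case $\F=\F_{q^2}$). In odd dimension, orthogonal groups are taken in odd characteristic.

If $S$ is symplectic, unitary or orthogonal, put $V=V^-=V^+$ and let $I$ be the isometry group. If $S$ is linear, let $V^-$ be the dual of $V^+$, let $V=V^+\oplus V^-$ with the symmetric form given by the pairing, and let $I=\GL(V^+)$. In this case we only consider vectors lying in $V^+\cup V^-$, and subspaces spanned by such vectors.

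Let $\Gamma$ be the group of semisimilarities of $V$ that preserve $\{V^+,V^-\}$. It maps onto $\aut(S)$, and the kernel consists of the maps that are scalar on $V^+$ and on $V^-$ \cite[Chapter 2]{KL}. Put $\Omega=[I,I]$, so that $S=\Omega/Z(\Omega)$, $|I:\Omega|\le|\F|^2$ and $|Z(\Omega)|\le|\F|$. The \emph{rank} of a linear map $x$ will mean $\dim[V,x]$.

We will use the following consequence of Witt's lemma:
\begin{equation}\label{witt}
\begin{gathered}\text{a tuple of $m\le n/10$ independent vectors}\\ \text{has an $\Omega$-orbit of length at least }|\F|^{m(n-m-5)}.\end{gathered}
\end{equation}
Indeed, choose the images under $I$ one at a time. Each must satisfy fewer than $m$ linear conditions and one norm condition, and avoid the span of the previous ones. This leaves at least $|\F|^{n-m-3}$ choices.

\begin{lemma}\label{small}
Let $Y$ be a test set with $|Y|\le|\F|^{n^2/200}$. Then $Y$ lifts bijectively to an $\Omega$-class $\widehat Y\subseteq I$, whose elements have a rank $t$ satisfying
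\[1\le t\le\frac{16\log|Y|}{n\log|\F|},\qquad|Y|\ge|\F|^{t(n-2t-5)}.\]
\end{lemma}

\begin{proof}
The set $Y$ is too small to be a coset. Let $g\in\Gamma$ induce an element of $Y$, so that $|\Omega:C_\Omega(g)|\le|\F||Y|$. Suppose that $v_1,\dots,v_e\in V^+$, that $1\le e\le n/20$, and that $v_1,\dots,v_e,v_1g,\dots,v_eg$ are independent. The $C_\Omega(g)$-orbit of this tuple has length at most $|\F|^{en}$. So \eqref{witt} gives
\[|Y|\ge|\F|^{2e(n-2e-5)-en-1}\ge|\F|^{en/2}.\]
Hence the largest $e$ for which such independent vectors exist satisfies $e\le2\log|Y|/(n\log|\F|)\le n/100$. In particular $g$ preserves $V^+$.

Take $e$ maximal, let $E$ be the span of the $2e$ vectors, and let $E'$ be a complement to $E$ in $V^+$. Then $vg\in\F v+E$ for all $v\in E'$. By additivity there is a single $\alpha\in\F$ with $vg\in\alpha v+E$ for all $v\in E'$, and $\alpha\ne0$ because $\dim E'>\dim E$. Comparing $v$ with its scalar multiples, we see that $g$ is linear.

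So $\alpha^{-1}g$ fixes pointwise a subspace of $V^+$ of codimension at most $4e<n/2$. It therefore defines an element $x\in I$, of rank $t\le8e$. No other lift to $I$ of the same automorphism has a fixed space of dimension greater than $n/2$ on $V^+$. Thus $\widehat Y=x^\Omega$ is in bijection with $Y$. Finally, $[V,x]$ has at most $|\F|^{t^2}$ ordered bases, so by \eqref{witt} its $\Omega$-orbit has length at least $|\F|^{t(n-2t-5)}$.
\end{proof}

\begin{defn}
A frame of width $l$ is a chain of subspaces $0=V_0<\dots<V_r=V$, together with a decomposition of each factor $V_j/V_{j-1}$ as the direct sum of one inert subspace (possibly zero) and some non-zero blocks of dimension at most $l$. An element of $I$ conforms to the frame if it preserves every $V_j$, acts trivially on the inert subspaces and permutes the blocks of each factor.
\end{defn}

Note that $\aut(S)$ acts on the set of frames.

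\begin{lemma}\label{count}
At most $(8n^2|\F|^{n/2+l+t})^t$ elements of $I$ of rank $t$ conform to a given frame of width $l$.
\end{lemma}

\begin{proof}
Let $x$ be such an element and $J=[V,x]$. Then $C_V(x)=J^\perp$, so $x$ is determined by $J$ and by a linear map $V/J^\perp\to J$. There are at most $|\F|^{t^2}$ such maps, and it remains to count the subspaces $J$.

Going up the chain, choose a basis $u_1,\dots,u_t$ of $V$ modulo $J^\perp$, with $u_i\in V_{j_i}\cap V^{\epsilon_i}$, such that:
\begin{enumerate}
\item the $u_i$ with $j_i\le j$ span $V_j$ modulo $J^\perp$, for every $j$;
\item the image of $u_i$ in $V_{j_i}/V_{j_i-1}$ lies in a block or in the inert subspace.
\end{enumerate}
There are at most $(4n)^t$ possibilities for the indices $j_i$ and the signs $\epsilon_i$. Fix them, and put $N_i=|V_{j_i-1}\cap V^{\epsilon_i}|$.

We have two bases of $J$. The first consists of the vectors $v_i=u_i(x-1)\in V^{\epsilon_i}$. By (2), modulo $V_{j_i-1}$ the vector $v_i$ is zero or lies in the sum of two blocks. So it has at most $4n^2|\F|^{2l}N_i$ possible values. The second is the basis $w_1,\dots,w_t$ dual to $u_1,\dots,u_t$ under the form. By (1), $w_i\in V_{j_i-1}^\perp\cap V^{-\epsilon_i}$, a set of size $|\F|^n/N_i$.

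The product of the resulting bounds for the two bases is $(4n^2|\F|^{2l+n})^t$. Each basis determines $J$, so there are at most $(2n|\F|^{l+n/2})^t$ possibilities for $J$.
\end{proof}

By \cite{GS} there is a constant $f$ such that every quasisimple group in $\cF$ is generated by $f$ conjugates of any non-central element. The use of this fact to study linear groups containing elements of small rank goes back to \cite{HLS}.

\begin{lemma}\label{frames}
Let $H\le\aut(S)$ be an $\cF$-group. Let $X\subseteq I$ consist of elements of rank at most $t$ that induce automorphisms in $H$. Then $H$ fixes a frame of width $8ft$ to which all the elements of $X$ conform. If the sum of their ranks is at most $s$, where $s\ge t\ge1$, this frame can be chosen in a union of $n^{O(s)}$ orbits of $I$ that depends only on $S$, $s$ and $t$.
\end{lemma}

\begin{proof}
Let $\widetilde H\in\cF$ be the preimage of $H$ in $\Gamma$, and let $M\le I$ be the normal closure of $X$ in $\widetilde H$.

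\smallskip\noindent\textsc{Step 1.} Let $U$ be an $\widetilde H$-invariant subquotient of $V$ with no proper non-zero invariant subspace. Suppose that $M$ induces on $U$ a non-trivial group $\overline M$. This group is generated by elements $x$ of rank at most $t$, and the rank of a commutator $[x,z]$ is at most twice that of $x$. We claim that there are a characteristic subgroup $B$ of $\overline M$ and $1\ne L\trianglelefteq B$ with $\dim[U,L]\le4ft$.

Suppose first that $\overline M$ has components, and let $B$ be their product. Recall that an automorphism of a perfect group which is trivial modulo the centre is trivial. Some generator $x$ does not centralize $B$, so $u=[x,z]\notin Z(B)$ for some $z\in B$. In turn, there are a component $L$ and $z'\in L$ with $[u,z']\in L\setminus Z(L)$. This element has rank at most $4t$, and $f$ of its conjugates generate $L$.

Suppose now that there are no components. Then the Fitting subgroup $R$ of $\overline M$ contains its centralizer, and we take $B=Z(R)$. If $\overline M$ is abelian, let $L=\langle x\rangle$ for a non-trivial generator $x$. Otherwise $Z_2(R)$ is not central in $\overline M$, so $u=[x,z]\ne1$ for some generator $x$ and some $z\in Z_2(R)$. Either $u\in B$, or $1\ne[u,z']\in B$ for some $z'\in R$. We let $L$ be generated by this element of $B$. The claim is proved.

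By Clifford's theorem, $U$ is the direct sum of its homogeneous $B$-components, and $\widetilde H$ permutes them transitively. A homogeneous component on which $L$ acts non-trivially is contained in $[U,L]$. So they all have dimension at most $4ft$. If $U$ carries the non-degenerate form induced from $V$, each homogeneous component is orthogonal to all but one of them. Adding each to its partner, we obtain an invariant orthogonal decomposition into non-degenerate subspaces of dimension at most $8ft$.

\smallskip\noindent\textsc{Step 2.} Take a maximal chain $0=V_0<\dots<V_e$ of $\widetilde H$-invariant totally isotropic subspaces, and adjoin the subspaces $V_j^\perp$. In the orthogonal case in characteristic $2$, begin with a maximal chain of invariant totally singular subspaces. The singular vectors of a totally isotropic subspace form a subspace of codimension at most $1$. So in this case either $V_e$ is totally singular, or $V_{e-1}$ is totally singular and $V_e/V_{e-1}$ is a non-singular point.

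Every minimal invariant subspace of $V_e^\perp/V_e$ is non-degenerate, so this middle factor is an orthogonal sum of such subspaces. Apply Step 1 to those summands, and to those factors $V_j/V_{j-1}$ with $j\le e$, on which $M$ acts non-trivially. This gives the blocks. The other factors $V_j/V_{j-1}$, and the sum of the other summands, are declared inert. On $V_{j-1}^\perp/V_j^\perp$ we take the dual decomposition. This proves the first assertion.

\smallskip\noindent\textsc{Step 3.} Suppose that $J=\sum_{x\in X}[V,x]$ has dimension at most $s$. The intersection with $J$ increases at no more than $s$ steps of the chain. Keep the two ends of each of these steps, as well as $0$, $V_{e-1}$ (if $e>0$), $V_e$, and the orthogonal complements of all these subspaces. Delete the other terms. The intersection with $J$ is constant along each merged factor, so $X$ acts trivially on it, and we declare it inert.

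The new chain has length $O(s)$, and at most $s$ summands of the middle factor are split into blocks. The blocks coming from one application of Step 1 are conjugate under $\Gamma$. So they are of at most two types, where the type records the dimension, its division between $V^+$ and $V^-$ in the linear case, and the isometry class in the middle factor.

By Witt's lemma, the $I$-orbit of the chain is determined by the types of its terms and by whether $V_e$ is totally singular. Its stabilizer induces, independently, the full linear groups on the lower factors (respecting $V^\pm$) and the full isometry group on the middle one. If $V_e$ is not totally singular, the latter is the symplectic group. Hence the $I$-orbit of the frame is determined by $O(s)$ integers between $0$ and $2n$, which record the types and their multiplicities.
\end{proof}

\begin{prop}\label{classical}
For classical groups of dimension $n$ we have $c(S)\ge1/2-o(1)$ as $n\to\infty$, uniformly in $\F$.
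\end{prop}

\begin{proof}
Suppose that $Y$ is a test set with $\log|Y|=o(n^2\log|\F|)$. By Lemma \ref{small}, the elements of $\widehat Y$ have rank $t=o(n)$ and $|Y|\ge|\F|^{tn(1-o(1))}$. So Lemma \ref{count} gives:
\begin{equation}\label{conform}
\text{at most $|Y|^{1/2+o(1)}$ elements of $\widehat Y$ conform to a given frame of width $o(n)$.}
\end{equation}

We first show that
\begin{equation}\label{half}
\pi(Y,H)\le|Y|^{-1/2+o(1)}
\end{equation}
for every test set $Y$ and every $\cF$-subgroup $H$ of $\aut(S)$. If $|Y|\le|\F|^{n^{3/2}}$, apply Lemma \ref{frames} to the lifts of the elements of $Y\cap H$ and use \eqref{conform}.

Suppose that $|Y|>|\F|^{n^{3/2}}$. Regard $V^+$ as an $\F_p$-module for the preimage of $H\cap S$ in $\Omega$. Each composition factor $U$ gives an affine primitive group in $\cF$, so the group induced on $U$ has order at most $|U|^b$. Hence $H\cap S$ has a $p$-subgroup of index at most $|\F|^{bn}$. By Lemma \ref{beta},
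\[\beta_2(H\cap S)\le|\F|^{2bn}|W|\le|\F|^{2bn}2^nn!=|Y|^{o(1)},\]
and \eqref{half} follows.

Now take a configuration of weight $w$. If $\log w\ge\Lambda^{19/20}$, then \eqref{union} and \eqref{half} give $P\le w^{-1/2+o(1)}$.

Otherwise $\log w=o(n^2\log|\F|)$, since $\Lambda\le n^2\log|\F|$. So Lemma \ref{small} applies to $Y_1,\dots,Y_k$. The sum $s$ of the corresponding ranks is $o(n)$, and $w\ge|\F|^{sn(1-o(1))}$. Apply Lemma \ref{frames} with $t=s$. It provides a set of frames of width $o(n)$, consisting of at most $|\F|^2n^{O(s)}=w^{o(1)}$ orbits of $S$, with the following property. Whenever $\langle y_0,\dots,y_k\rangle\in\cF$, one of these frames is fixed by $y_0$, and the lifts of $y_1,\dots,y_k$ conform to it.

A frame is fixed by $y_0$ with probability at most the reciprocal of the length of its $S$-orbit. So, by independence and \eqref{conform},
\[P\le w^{o(1)}\prod_{j=1}^k|Y_j|^{-1/2+o(1)}=w^{-1/2+o(1)}.\qedhere\]
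\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $G=G_0>\dots>G_r=1$ be a chief series, and reveal a uniform element $y\in G$ through the cosets $yG_1,yG_2,\dots$ in turn. Suppose that $N=G_i/G_{i+1}\notin\cF$. Given $yG_i$, the automorphism of $N$ induced by $y$ is uniform in a coset of the inner automorphisms, and it is determined by $yG_{i+1}$. If $y\in\cF_G(g)$, then $g$ and $y$ induce an $\cF$-group on $N$. By Proposition \ref{reduction}, this event has conditional probability at most $|N:C_N(g)|^{-c(S_N)}$. Multiplying these bounds, we obtain \eqref{product}.

Part (2) is given by Propositions \ref{alternating} and \ref{classical}. Choose $n_0$ such that $c(S)\geq 1/3$ for the groups in (2) with $n\ge n_0$. With finitely many exceptions, the other simple groups are of Lie type and bounded rank. So Proposition \ref{bounded} gives (3) and, together with Lemma \ref{positive}, also (1).

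It remains to prove sharpness. Let $c(S)$ be any numbers for which \eqref{product} holds. Let $S$ be of Lie type, with Borel subgroup $B$. Take $G=S\wr\langle g\rangle$, where $g$ is a cycle of prime length $\ell$. Then $\kappa_\cF(g)=|S|^{\ell-1}$, and $\cF_G(g)$ contains the soluble subgroup $B\wr\langle g\rangle$, of index $|S:B|^\ell$. Letting $\ell\to\infty$ we get
\[c(S)\le\frac{\log|S:B|}{\log|S|}.\]
The right side tends to $1/3$ for $S=\mathrm{PSL}_2(q)$ as $q\to\infty$, and to $1/2$ as the rank of $S$ tends to infinity.

Finally take $G=\sym(n)$ and $g=(1\,2)$, so that $\kappa_\cF(g)=\binom n2$. For each $j\le n/2$, the probability that the $\langle y\rangle$-orbit of the set $\{1,2\}$ consists of exactly $j$ pairwise disjoint sets is $1/\binom n2$. In this event $\langle g,y\rangle$ is metabelian. Hence $|\cF_G(g)|/|G|\ge1/n$, and $c(\alt(n))\le1/2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
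Put $c=\inf_Sc(S)>0$ and apply \eqref{product} to the finite quotients of $G$. This gives $\mu(\cF_G(g))\le\kappa_\cF(g)^{-c}$. In particular the measure is zero if $\kappa_\cF(g)=\infty$.

For the converse we adapt the argument of \cite[Section 4]{Luc}. Suppose that $\kappa_\cF(g)$ is finite, and choose an open normal subgroup $M$ such that its value is attained in $G/M$. We claim that $M\subseteq\cF_G(g)$, which gives $\mu(\cF_G(g))\ge|G:M|^{-1}$.

To prove the claim we may factor out an open normal subgroup contained in $M$, and so assume that $G$ is finite. By the choice of $M$, the element $g$ centralizes all the chief factors of $G$ that lie below $M$ and are not in $\cF$. Let $y\in M$, and let $E$ be the normal closure of $g$ in $D=\langle g,y\rangle$. Then $E$ centralizes the same factors. They have trivial centre, so $E\cap M$ avoids them, and therefore $E\cap M\in\cF$. Both $E/(E\cap M)$ and $D/E$ are cyclic, hence $D\in\cF$.
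\end{proof}

We close with the example promised in the introduction. Let $G=\alt(5)\wr C_n$ and $g=(x,1,\dots,1)$ with $x\ne1$. The soluble radical of $G$ is trivial and $|G:C_G(g)|\ge n$. With probability $1/60$, the least positive power of a random $y\in G$ that normalizes the first copy of $\alt(5)$ centralizes it. In that case $\langle g,y\rangle$ is metabelian. So $|\mathcal S_G(g)|/|G|\ge1/60$ for all $n$, although the class of $g$ is arbitrarily large.

\begin{thebibliography}{99}

\bibitem{Co} M. J. Collins, \emph{Modular analogues of Jordan's theorem for finite linear groups}, J. Reine Angew. Math. 624 (2008), 143--171.

\bibitem{FGG} J. Fulman, D. Garzoni and R. M. Guralnick, \emph{Probabilistic generation of finite almost simple groups}, Adv. Math.; numbering as in arXiv:2403.17291.

\bibitem{GLO} M. Garonzi, A. Lucchini and N. Otmen, \emph{Profinite groups with many elements with large nilpotentizer and generalizations}, arXiv:2505.16589.

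\bibitem{GSS} D. Gluck, \'A. Seress and A. Shalev, \emph{Bases for primitive permutation groups and a conjecture of Babai}, J. Algebra 199 (1998), 367--378.

\bibitem{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, \emph{Representation growth in positive characteristic and conjugacy classes of maximal subgroups}, Duke Math. J. 161 (2012), 107--137.

\bibitem{GS} R. M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra 268 (2003), 519--571.

\bibitem{HLS} J. I. Hall, M. W. Liebeck and G. M. Seitz, \emph{Generators for finite simple groups, with applications to linear groups}, Quart. J. Math. Oxford 43 (1992), 441--458.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{LSa} M. W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. 63 (1991), 266--314.

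\bibitem{LS1} M. W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. 12 (1999), 497--520.

\bibitem{LS2} M. W. Liebeck and A. Shalev, \emph{Character degrees and random walks in finite groups of Lie type}, Proc. London Math. Soc. 90 (2005), 61--86.

\bibitem{Luc} A. Lucchini, \emph{Solubilizers in profinite groups}, arXiv:2310.02034.

\bibitem{Luc2} A. Lucchini, \emph{Asymptotic insolubility of alternating groups}, arXiv:2611.30222.

\bibitem{Py} L. Pyber, \emph{Enumerating finite groups of given order}, Ann. of Math. 137 (1993), 203--220.

\bibitem{PS} L. Pyber and A. Shalev, \emph{Asymptotic results for primitive permutation groups}, J. Algebra 188 (1997), 103--124.

\bibitem{We} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\end{thebibliography}

\end{document}
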